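\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Controlling length and self-intersections]{Controlling length and self-intersections at once in homotopies of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two closed curves on an orientable Riemannian surface each have at most $k$ self-intersections and are homotopic through curves of length less than $L$. We show that some homotopy between them obeys both bounds at all times, provided that the curves are primitive and have no contractible loops. This covers all primitive curves in minimal position. The case $k=0$ is a theorem of Chambers and Liokumovich. We also answer their question about dividing homotopies in half on the $3$-sphere: no bound on length is possible.

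The proof for surfaces counts the ways of reconnecting a curve at two of its self-intersection points, with weights that come from cross-ratios.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CL1}, Chambers and Liokumovich showed that a homotopy between non-contractible simple curves on a surface can be converted to an isotopy with essentially no increase in length. They also showed that, on an orientable surface, a contraction of a curve traversed twice yields a contraction of the curve itself, again at no cost. We extend the first result to curves with any number of self-intersections, and we show that the second has no analogue in dimension $3$.

A closed curve is \emph{normal} if it is a smooth immersion whose only self-intersections are transverse double points. It is \emph{primitive} if its homotopy class is non-trivial and is not a proper power. It \emph{has no contractible loops} if its lift to the universal cover is an embedded line.

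\begin{theorem}
\label{thm:main}
Let $M$ be an orientable Riemannian surface, possibly with boundary. Let $\gamma_0$ and $\gamma_1$ be primitive normal curves in its interior which have no contractible loops and at most $k$ self-intersections each. If $\gamma_0$ and $\gamma_1$ are homotopic through curves of length less than $L$, then they are homotopic through curves of length less than $L$ with at most $k$ self-intersections.
\end{theorem}

For $k=0$ this is the orientable case of \cite[Theorem 1.1]{CL1}. The hypotheses hold for every primitive curve in \emph{minimal position}, that is, with the fewest self-intersections in its homotopy class. Two such curves are known to be related by isotopies and third Reidemeister moves, by work of Hass and Scott \cite{HS2} (see also \cite{GS}, \cite{P}). Theorem \ref{thm:main} is the quantitative form of this fact, with the optimal bound on length. As an application, we show that the mountain pass level between two primitive geodesics in minimal position is attained by a geodesic in minimal position (Corollary \ref{cor:geodesic}). This is a min-max counterpart of the theorem of Freedman, Hass and Scott \cite{FHS} on shortest geodesics.

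As far as we know, earlier results of this kind keep the length bound only for simple curves (\cite{CL1}, \cite{CL2}, \cite{CCMOR}), or control self-intersections with no bound on length (\cite{HS2}, \cite{GS}, \cite{CM}). The problem of controlling both was raised in \cite[Conjecture 2]{CL3}. That conjecture is stated for contractions, and we do not prove it. Theorem \ref{thm:main} and Corollary \ref{cor:shorten} establish its counterpart for primitive curves without contractible loops.

For a closed curve $\alpha$, let $2\alpha$ be $\alpha$ traversed twice. The question posed in the introduction of \cite{CL1} is whether there is a function $f$ with the following property: for any metric on $S^3$, if $2\alpha$ contracts through curves of length at most $L$, then $\alpha$ contracts through curves of length at most $f(L)$. Our second theorem says that there is not.

\begin{theorem}
\label{thm:sphere}
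For all $K>L>0$ there are a Riemannian metric on $S^3$ and a simple closed curve $\alpha$ such that $2\alpha$ can be contracted through curves of length at most $L$, while $\alpha$ cannot be contracted through curves of length at most $K$.
\end{theorem}

Theorem \ref{thm:main} comes from a description of the components of the space of curves of length less than $L$. It uses the following notion.

\begin{definition}
A self-intersection of a normal curve can be removed in two ways by cutting the two arcs in a small disc and reconnecting them. We call this \emph{smoothing}. A \emph{redrawing} of a normal curve is a single closed curve obtained by smoothing some of its self-intersections (possibly none).
\end{definition}

\noindent \textbf{Theorem $\bm{1.1'}$.} \emph{Let $M$ be as above, and let $0<L\leq\infty$. Fix a primitive normal curve of length less than $L$ with no contractible loops. Let $\mathcal C$ be the set of normal curves homotopic to it through curves of length less than $L$, and let $k$ be the least number of self-intersections of a curve in $\mathcal C$.
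\begin{enumerate}
\item Every curve in $\mathcal C$ has a redrawing which lies in $\mathcal C$ and has $k$ self-intersections.
\item Every curve in $\mathcal C$ with no contractible loops can be deformed to one with $k$ self-intersections through curves of length less than $L$, without ever increasing the number of self-intersections.
\item Any two curves in $\mathcal C$ with $k$ self-intersections are related by isotopies and third Reidemeister moves through curves of length less than $L$.
\end{enumerate}}

\vspace{2mm}

For $L=\infty$ these statements are classical (see \cite{HS2}, \cite{GS}, \cite{N}). The theorem says that they remain true under every bound on length.

We take from \cite{CL1} the idea of following redrawings back and forth in time along a homotopy. The transport of cut-and-paste instructions along a homotopy also appears in \cite{N}. The parity argument of \cite{CL1} breaks down when some self-intersections have to be kept, and we replace it by a weighted count.

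Section 2 contains the proof of Theorem $1.1'$. In Section 3 we deduce Theorem \ref{thm:main} and its corollaries. Theorem \ref{thm:sphere} is proved in Section 4, which is independent of the others.

\section{Proof of Theorem $1.1'$}

Fix an orientation of $M$ and a bound $L$. A curve is \emph{short} if its length is less than $L$. Normal curves are taken to lie in the interior of $M$. We call the self-intersections of a normal curve $\gamma$ \emph{crossings}, and write $\#\gamma$ for their number. A primitive normal curve with no contractible loops is called \emph{admissible}. If $c\in\pi_1(M)$ is the class of a primitive normal curve, then the curve is admissible exactly when its closed lift to the annular cover with fundamental group $\langle c\rangle$ is simple. Equivalently, at no crossing is a loop of the curve a power of the whole curve.

A homotopy is \emph{generic} if its curves are normal except at finitely many times, at each of which a single Reidemeister move occurs. The move $R1$ creates or removes a small loop, $R2$ creates or removes a bigon, and $R3$ passes through a triple point. An $R2$ move is a \emph{birth} if it creates two crossings, and a \emph{death} otherwise. By \cite[Proposition 2.1 and Lemma 2.2]{CL1}, a homotopy of short curves between normal curves can be perturbed to a generic one with the same ends.

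We write $\alpha\approx_n\beta$ if $\alpha$ and $\beta$, regarded as unoriented curves, are joined by a generic homotopy of short curves in which every normal curve has at most $n$ crossings. A generic homotopy is \emph{admissible} if all of its normal curves are. Such a homotopy has no $R1$ moves.

\vspace{2mm}
\noindent\textbf{Redrawings near a Reidemeister move}

Let $\gamma$ be a generic homotopy of short curves. We always smooth in discs so small that all redrawings of its normal curves are short. Between Reidemeister moves, each redrawing changes by an isotopy.

For each move choose a small disc $U$ around it, and times $t^-<t^+$ just before and after it. During $[t^-,t^+]$ the curve meets $U$ in at most three arcs, called \emph{strands}, and changes by an isotopy outside $U$. The \emph{pattern} of a redrawing of $\gamma_{t^-}$ or $\gamma_{t^+}$ consists of the choices made at the crossings outside $U$, together with the way in which its arcs in $U$ pair up their endpoints on $\partial U$.

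\begin{lemma}
\label{lem:local}
Let each of $\sigma$ and $\sigma'$ be a redrawing of $\gamma_{t^-}$ or of $\gamma_{t^+}$. If they have the same pattern, then $\sigma\approx_n\sigma'$ for $n=\max(\#\sigma,\#\sigma')$. The homotopy is an isotopy outside $U$. Inside $U$, an arc which is simple at both ends of the homotopy stays simple, and two arcs which are disjoint at both ends stay disjoint.
\end{lemma}

\begin{proof}
The graph $\gamma_{t^\pm}\cap U$ has at most one cycle, which bounds an empty monogon, bigon or triangle. Hence either the arcs of $\sigma$ in $U$ are simple and pairwise cross at most once, or this cycle has become an empty monogon or bigon of $\sigma$. In the second case one move removes all crossings in $U$. The same holds for $\sigma'$. Two systems of at most three simple arcs which pairwise cross at most once and have the same endpoints are isotopic, or differ by one $R3$ move. This gives the homotopy.

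To keep it short, shrink the arcs radially into a much smaller concentric disc, joining them to $\partial U$ by radial segments. Perform the moves there, and then expand again. The length spent inside $U$ tends to $0$ with the size of $U$.
\end{proof}

Suppose that $\gamma$ lifts to a homotopy $\hat\gamma$ of closed curves in a covering space $\hat M$. A crossing of $\gamma_t$ is \emph{visible} if it comes from a crossing of $\hat\gamma_t$. Two strands in $U$ have visible crossings exactly when their lifts lie in the same sheet over $U$. So the two crossings of an $R2$ move are both visible or both invisible, and an $R3$ move has $0$, $1$ or $3$ visible crossings. A redrawing which smooths only visible crossings lifts to $\hat M$.

\vspace{2mm}
\noindent\textbf{Removing contractible loops}

The next lemma is the argument of \cite[Theorem $1.1'$]{CL1}, applied in the annular cover. We repeat it because we need to count crossings in $M$.

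\begin{lemma}
\label{lem:parity}
Let $\alpha$ be admissible and let $\alpha\approx_n\beta$. Then an admissible homotopy of short curves with at most $n$ crossings joins $\alpha$ to a redrawing $\beta'$ of $\beta$. If $\beta$ is admissible then $\beta'=\beta$, and otherwise $\#\beta'<\#\beta$.
\end{lemma}

\begin{proof}
Lift the homotopy $\gamma$ from $\alpha$ to $\beta$ to the annular cover $\hat M$. Call a redrawing of $\gamma_t$ \emph{complete} if it smooths exactly the visible crossings. Its lift is then simple. Call two simple closed curves in $\hat M$ equivalent if they are joined by an isotopy whose projection is a generic homotopy of short curves with at most $n$ crossings. Let $S(t)$ be the formal sum, modulo $2$, of the equivalence classes of the lifts of all complete redrawings of $\gamma_t$.

We claim that $S(t)$ is constant. At a Reidemeister move, complete redrawings with the same pattern are equivalent, by Lemma \ref{lem:local}. So it is enough to see that the number with a given pattern keeps its parity. If some crossing of the move is invisible, then the complete redrawings before and after correspond bijectively, with the same patterns. Otherwise, we count the smoothings inside $U$ which contain no closed curve.
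\begin{itemize}
\item For $R1$ there is one such smoothing on each side of the move.
\item For $R2$, the pairing of the original strands occurs once on each side. The other non-crossing pairing occurs twice on the side with the bigon and never on the other side.
\item For $R3$, on each side of the move one of the five non-crossing pairings occurs three times and the other four occur once.
\end{itemize}
This proves the claim. The only complete redrawing of $\alpha$ is $\alpha$ itself, so its lift is equivalent to the lift of a complete redrawing $\beta'$ of $\beta$. The curves of this isotopy are simple and generate $\pi_1(\hat M)$, so its projection is admissible.
\end{proof}

\noindent\textbf{Swaps}

Let $p$ and $q$ be two crossings of a normal curve $\gamma$. Let $s_1,s_2,s_3,s_4$ be their four preimages in cyclic order, and let $a_i$ be the arc of $\gamma$ from $s_i$ to $s_{i+1}$. Thus $\gamma=a_1a_2a_3a_4$. If $\gamma(s_1)=\gamma(s_3)$ and $\gamma(s_2)=\gamma(s_4)$, we say that $p$ and $q$ are \emph{interlaced}, and we set
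$$\sigma_{pq}=a_3a_2a_1a_4.$$
Otherwise we choose the labels so that $\gamma(s_1)=\gamma(s_4)$ and $\gamma(s_2)=\gamma(s_3)$, and we set
$$\sigma_{pq}=\bar a_3a_2\bar a_1a_4,$$
where the bar reverses an arc. In both cases $\sigma_{pq}$ is a redrawing with two fewer crossings than $\gamma$, and does not depend on the labels. We call it a \emph{swap} of $\gamma$.

\vspace{2mm}
\textbf{Example.} If $p$ and $q$ have just been created by a birth, then $\sigma_{pq}$ exchanges the two sides of the bigon and so undoes the birth. One would like to follow this swap through the rest of the homotopy. Suppose, though, that the curve spirals several times around an annulus. The two sides of the bigon can then become adjacent on the curve and start to overlap, forming a weak bigon in the sense of \cite{HS1}. When this happens $p$ and $q$ pass through a common triple point, and the swap ceases to exist. We will see that exactly three swaps begin or end at such a point. Since three is odd, a parity argument cannot work. We need weights on the three swaps which add up to zero.

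\vspace{2mm}
\noindent\textbf{Weights}

Let $H$ be a free group or a free abelian group with basis $c,g$. A quadruple $(a_1,a_2,a_3,a_4)$ of elements of $H$ is \emph{good} if
\begin{itemize}
\item[(a)] $a_1a_2a_3a_4$ and $a_3a_2a_1a_4$ are conjugate to $c$;
\item[(b)] $a_1a_2$, $a_3a_2$ and $a_1a_4$ generate $H$;
\item[(c)] $a_1a_2\notin\langle a_1a_2a_3a_4\rangle$ and $a_2a_3\notin\langle a_2a_3a_4a_1\rangle$.
\end{itemize}
One should picture a graph with two vertices, with edges $a_1,a_3$ running one way and $a_2,a_4$ running back. Condition (b) says that its fundamental group maps onto $H$. Goodness is preserved by cyclic shifts and by the \emph{changes of base path}
$$(a_1,a_2,a_3,a_4)\mapsto(\xi a_1\eta^{-1},\ \eta a_2\xi^{-1},\ \xi a_3\eta^{-1},\ \eta a_4\xi^{-1}),\qquad \xi,\eta\in H.$$

\begin{lemma}
\label{lem:weights}
There is a function $w$ from good quadruples to $\Q$ which is invariant under changes of base path and satisfies the following whenever its arguments are good:
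\begin{itemize}
\item[(W1)] $w(a_2,a_3,a_4,a_1)=-w(a_1,a_2,a_3,a_4)$;
\item[(W2)] $w(1,A,B,C)+w(1,B,C,A)+w(1,C,A,B)=0$;
\item[(W3)] $w(1,a_2,1,a_4)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $H=\Z^2$. Let $x:H\to\Z$ be the homomorphism with $x(c)=0$ and $x(g)=1$, and put
$$w=\frac{1}{x(a_1a_2)\,x(a_2a_3)}.$$
The denominator is non-zero by (c). Property (W1) holds because $x(a_3a_4)=-x(a_1a_2)$. We have $w(1,A,B,C)=-1/(x(A)x(C))$, so (W2) follows from $x(A)+x(B)+x(C)=0$. In (W3), condition (b) forces $x(a_2)=\pm1$.

Now let $H$ be free. Choose a large $r$ such that $\coth^2 r$ is irrational, and identify $H$ with the Schottky subgroup of $SL_2(\R)$ generated by
$$c=\begin{pmatrix}e^r&0\\0&e^{-r}\end{pmatrix},\qquad g=\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix}.$$
In a Schottky group, the stabilizer of a line in $\R^2$ is cyclic. Hence $H$ fixes no line, and an eigenline of a conjugate $c'$ of $c$ has stabilizer $\langle c'\rangle$. Since $c$ is not conjugate to $c^{-1}$, the expanding line of a conjugate of $c$ is never the contracting line of a conjugate of $c$.

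Given a good quadruple, with indices modulo $4$, let $v_i$ be an expanding eigenvector of $a_ia_{i+1}a_{i+2}a_{i+3}$. Let $u_i$ be a contracting eigenvector of $a_ia_{i-1}a_{i-2}a_{i-3}$. By (a), these matrices are conjugate to $c$. Write $[v,u]$ for the determinant of two vectors; then $[v_i,u_j]\neq0$ for all $i,j$. Define the cross-ratio
$$\rho=\rho(a_1,a_2,a_3,a_4)=\frac{[v_1,u_3][v_3,u_1]}{[v_1,u_1][v_3,u_3]},$$
which is invariant under changes of base path. Let $\rho'=\rho(a_2,a_3,a_4,a_1)$.

We have $a_iv_{i+1}=\lambda_iv_i$ and $a_iu_{i-1}=\mu_iu_i$, where $\prod\lambda_i=e^r$ and $\prod\mu_i=e^{-r}$. Since $\det a_i=1$,
\begin{equation}
\label{eq:transport}
[v_{i+1},u_{i-1}]=\lambda_i\mu_i\,[v_i,u_i].
\end{equation}
Multiplying these four equations gives $\rho\rho'=1$.

Next we check that $\rho\neq1$. The Pl\"ucker relation gives
$$1-\rho=\frac{[v_1,v_3][u_1,u_3]}{[v_1,u_1][v_3,u_3]},$$
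and similarly for $\rho'$. The element $a_1a_2$ takes the line of $v_3$ to that of $v_1$, so $[v_1,v_3]\ne0$ by (c). In the same way $[v_2,v_4]\neq0$. If $\rho=1$, then also $\rho'=1$, and so $[u_1,u_3]=[u_2,u_4]=0$. The three elements in (b) would then fix the line of $u_1$, which is impossible. We may therefore define
$$W(a_1,a_2,a_3,a_4)=\frac1{1-\rho}.$$
The identity $\rho\rho'=1$ becomes
\begin{equation}
\label{eq:shift}
W(a_1,a_2,a_3,a_4)+W(a_2,a_3,a_4,a_1)=1.
\end{equation}

Now consider the quadruples $(A,B,C,1)$, $(B,C,A,1)$ and $(C,A,B,1)$. Let $V_A,V_B,V_C$ be expanding eigenvectors of $ABC$, $BCA$, $CAB$. Let $U_A,U_B,U_C$ be contracting eigenvectors of $ACB$, $BAC$, $CBA$. Put $m_{XY}=[V_X,U_Y]$. The three cross-ratios are
$$\rho_1=\frac{m_{AC}m_{CA}}{m_{AA}m_{CC}},\qquad \rho_2=\frac{m_{BA}m_{AB}}{m_{BB}m_{AA}},\qquad \rho_3=\frac{m_{CB}m_{BC}}{m_{CC}m_{BB}}.$$
The matrix $A$ takes $V_B$ and $U_C$ to multiples of $V_A$ and $U_A$, and so on cyclically. As in \eqref{eq:transport}, this gives $m_{BC}m_{CA}m_{AB}=m_{AA}m_{BB}m_{CC}$. The $3\times3$ matrix $(m_{XY})$ has rank at most $2$. Expanding its determinant and dividing by $m_{AA}m_{BB}m_{CC}$, we get
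$$2+\rho_1\rho_2\rho_3-\rho_1-\rho_2-\rho_3=0.$$
After clearing denominators, this is the same as $\sum 1/(1-\rho_i)=1$. Thus
\begin{equation}
\label{eq:vertex}
W(A,B,C,1)+W(B,C,A,1)+W(C,A,B,1)=1.
\end{equation}

Finally, consider $(1,a_2,1,a_4)$. After a change of base path, $a_2a_4=c$. By (b), the elements $c$ and $a_2$ generate $H$. Write $a_2=c^ihc^j$, where the reduced word $h$ begins and ends with $g^{\pm1}$. Every non-zero power of $h$ begins and ends with $g^{\pm 1}$ and is at least as long as $h$. So every element of $\langle c,h\rangle\setminus\langle c\rangle$ is at least as long as $h$, and therefore $h=g^{\pm1}$. We can take
$$v_1=e_1,\qquad u_3=e_2,\qquad v_3=a_2^{-1}e_1,\qquad u_1=a_2^{-1}e_2,$$
where $e_1,e_2$ is the standard basis. Then $1/\rho$ is the product of the diagonal entries of $a_2^{-1}$, which is $\cosh^2r$. Hence
\begin{equation}
\label{eq:bigon}
W(1,a_2,1,a_4)=\coth^2r.
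\end{equation}

Let $\phi:\R\to\Q$ be a $\Q$-linear map with $\phi(1)=0$ and $\phi(\coth^2r)=1$, and put $w=\phi\circ W$. Then \eqref{eq:shift} gives (W1), \eqref{eq:vertex} and (W1) give (W2), and \eqref{eq:bigon} gives (W3).
\end{proof}

The abelian weights were suggested by the spectral parameters in the Yang--Baxter equation (cf.\ \cite{FK}). Relation \eqref{eq:vertex} has the same form as the vertex relation in Bowditch's proof of McShane's identity \cite{B}.

\vspace{2mm}
\noindent\textbf{Counting swaps}

\begin{proposition}
\label{prop:swap}
Let $\gamma$ be an admissible homotopy of short curves with at most $n$ crossings. Suppose that it contains a birth, and that no birth comes after a death. Then $\gamma_0\approx_{n-2}\gamma_1$, or $\gamma_0\approx_{n-2}\sigma$ for some swap $\sigma$ of $\gamma_0$ or of $\gamma_1$.
\end{proposition}

\begin{proof}
Choose one birth. We use it to assign a multiplicity $m(p,q)\in\Q$ to every pair of crossings of every normal curve $\gamma_t$. If $s$ and $s'$ are the preimages of a crossing, let $\epsilon(s,s')=\pm1$ be the sign of the frame $(\gamma_t'(s),\gamma_t'(s'))$.

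\emph{Case 1: the two strands of the chosen birth run in opposite directions.} If $p$ and $q$ are not interlaced and the loop $a_1a_3$ is contractible, put
$$m(p,q)=-\epsilon(s_1,s_4)\,\epsilon(s_2,s_3).$$
Otherwise put $m(p,q)=0$. The only freedom in the labels is a shift by two, which changes both signs.

\emph{Case 2: they run in the same direction.} Take one of the new crossings as base point. Let $g$ be one of the two loops of the curve at this crossing, and let $c$ be the class of the whole curve, starting along $g$. Since the curve is admissible, $H=\langle c,g\rangle$ is not cyclic. It is the fundamental group of an orientable surface $\hat M$ covering $M$, so it is free or free abelian with basis $c,g$. Lift $\gamma$ to $\hat M$; the chosen birth is then visible.

Let $p$ and $q$ be visible and interlaced. After we join their lifts to the base point, the arcs $a_i$ give a quadruple in $H$, well defined up to a change of base path. It satisfies (c) because $\gamma_t$ is admissible. If it is good, put
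$$m(p,q)=-\epsilon(s_1,s_3)\,\epsilon(s_2,s_4)\,w(a_1,a_2,a_3,a_4).$$
For all other pairs put $m(p,q)=0$. Shifting the labels by one changes the sign of the product of the $\epsilon$'s and, by (W1), the sign of $w$. So $m(p,q)$ is well defined.

In either case, consider the sum over unordered pairs of crossings of $\gamma_t$
$$\Sigma(t)=\sum_{\{p,q\}}m(p,q)\,[\sigma_{pq}].$$
It lies in the rational vector space whose basis is the set of $\approx_{n-2}$ classes of short normal curves with at most $n-2$ crossings. It is constant between Reidemeister moves. At a move, a pair with no crossing in $U$ keeps its multiplicity, and its swap keeps its pattern. By Lemma \ref{lem:local}, its term does not change. It remains to examine the pairs with a crossing in $U$.

\vspace{1mm}
\emph{Births and deaths.} Suppose that a birth creates $x$ and $y$, and let $z$ be another crossing. The pairs $\{x,z\}$ and $\{y,z\}$ are both interlaced or both not. Their arcs $a_i$ differ only inside $U$, and their swaps have the same pattern. The two corners of a bigon have opposite signs, so $m(x,z)=-m(y,z)$. These two terms cancel.

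The swap $\sigma_{xy}$ has the same pattern as $\gamma_{t^-}$. Label the pair so that $a_1$ and $a_3$ are the sides of the bigon. The product of the two signs is then $-1$. So $m(x,y)$ is $0$ or $1$, by (W3) in Case 2, and it is $1$ for the chosen birth. Thus a birth adds $0$ or $[\gamma_{t^-}]$ to $\Sigma$. Reversing time, a death subtracts $0$ or $[\gamma_{t^+}]$.

\vspace{1mm}
\emph{Triple points.} Consider an $R3$ move. A pair with exactly one crossing in $U$ keeps its multiplicity, and its swap keeps its pattern. So its term does not change.

Number the strands $1,2,3$ in the order in which the curve traverses them. Let $A$, $B$ and $C$ be the arcs from strand $1$ to $2$, from $2$ to $3$, and from $3$ to $1$, closed up to loops inside $U$. The remaining pairs are $P_1,P_2,P_3$, where $P_i$ consists of the two crossings on strand $i$. The pair $P_i$ is interlaced exactly when strand $i$ meets strand $i+1$ before strand $i+2$ (indices modulo $3$). The move reverses this order, so each $P_i$ is interlaced on exactly one side of the move.

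In Case 1, suppose that $P_i$ is not interlaced. One of $a_1,a_3$ is the short arc on strand $i$, and $a_1a_3$ is homotopic to one of $A,B,C$. These are loops of the curve at crossings, so they are not contractible. Hence all three pairs have multiplicity $0$ on both sides of the move.

In Case 2 we may assume that all three crossings are visible, since otherwise the multiplicities vanish. On the side where $P_i$ is interlaced, label it so that $a_1$ is the short arc on strand $i$. The three quadruples are
$$(1,A,B,C),\qquad(1,B,C,A),\qquad(1,C,A,B).$$
Each of the three swaps traverses the long arcs in the cyclic order $ACB$. So they have the same pattern and represent the same class $[\sigma]$. Each quadruple is good exactly when $ACB$ is conjugate to $c$ and $A,B,C$ generate $H$. Assume that this is so, as otherwise there is nothing to prove, and let $w_1,w_2,w_3$ be the weights.

Let $\epsilon_{i,j}$ be the sign of the frame formed by the directions of strands $i$ and $j$. On its interlaced side, $P_i$ has multiplicity
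$$-\epsilon_{i,i+1}\,\epsilon_{i,i+2}\,w_i=\epsilon_{i,i+1}\,\epsilon_{i+2,i}\,w_i.$$
Put $o_i=1$ if $P_i$ is interlaced at time $t^+$, and $o_i=-1$ if it is interlaced at time $t^-$. Then $\Sigma$ changes by
$$\sum_{i=1}^3 o_i\,\epsilon_{i,i+1}\,\epsilon_{i+2,i}\,w_i\,[\sigma].$$
Go around the small triangle at time $t^+$, along strands $1,2,3$ in this order. We travel in the direction of strand $i$ exactly when $o_i=-1$, and our three turns have the same sign $\kappa$. Hence $\epsilon_{i,i+1}=o_io_{i+1}\kappa$, and the change equals
$$o_1o_2o_3\,(w_1+w_2+w_3)\,[\sigma].$$
This is $0$ by (W2).

\vspace{1mm}
\emph{Conclusion.} No birth comes after a death. So the curve just before any birth is $\approx_{n-2}\gamma_0$, and the curve just after any death is $\approx_{n-2}\gamma_1$. Therefore
$$\Sigma(1)-\Sigma(0)=b\,[\gamma_0]-d\,[\gamma_1]$$
with $b\geq1$ and $d\geq0$, the last term being absent if there are no deaths. Unless $\gamma_0\approx_{n-2}\gamma_1$, the class $[\gamma_0]$ has non-zero coefficient on the right. It must then occur in $\Sigma(0)$ or in $\Sigma(1)$.
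\end{proof}

\noindent\textbf{Lowering the number of crossings}

\begin{proposition}
\label{prop:lower}
Let $\alpha$ and $\beta$ be admissible curves with at most $j$ crossings. If $\alpha\approx_n\beta$ for some $n\geq j$, then $\alpha\approx_j\beta$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $j$ at once. There is nothing to prove if $n=j$, so let $n>j$. By Lemma \ref{lem:parity}, we may assume that the homotopy from $\alpha$ to $\beta$ is admissible. Each maximal time interval on which it has $n$ crossings then starts with a birth and ends with a death. Let $\delta_0$ and $\delta_1$ be the curves just before and just after such an interval. It is enough to show that $\delta_0\approx_{n-2}\delta_1$, for then $\alpha\approx_{n-1}\beta$ and the induction hypothesis applies.

Let $k_i$ be the least number of crossings in the $\approx_{n-2}$ class of $\delta_i$. By Lemma \ref{lem:parity}, it is attained by an admissible curve. By symmetry, we may assume that $k_0\geq k_1$.

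Suppose that an admissible curve $\delta$ in the class of $\delta_i$ has $l>k_i$ crossings. By the induction hypothesis and Lemma \ref{lem:parity}, an admissible homotopy of short curves with at most $l$ crossings joins $\delta$ to a curve with $k_i$ crossings. Up to its first death, this homotopy contains only $R3$ moves. We stop after that death and repeat. In this way we deform $\delta_i$ to a curve $\gamma_i$ with $k_i$ crossings, using only deaths and $R3$ moves.

The concatenated homotopy from $\gamma_0$ through $\delta_0$ and $\delta_1$ to $\gamma_1$ satisfies the hypotheses of Proposition \ref{prop:swap}. A swap of $\gamma_0$ or of $\gamma_1$ has at most $k_0-2$ crossings, so it cannot be $\approx_{n-2}\gamma_0$. Hence $\gamma_0\approx_{n-2}\gamma_1$, and so $\delta_0\approx_{n-2}\delta_1$.
\end{proof}

We can now prove Theorem $1.1'$. Any two curves in $\mathcal C$ satisfy $\approx_n$ for some $n$. By Lemma \ref{lem:parity}, every non-admissible curve in $\mathcal C$ has a redrawing in $\mathcal C$ with fewer crossings. In particular, the curves in $\mathcal C$ with $k$ crossings are admissible.

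Any two of these satisfy $\approx_k$, by Proposition \ref{prop:lower}. The homotopy can neither create nor remove a crossing, which proves (3).

Let $\delta\in\mathcal C$ be admissible with $l>k$ crossings. By Proposition \ref{prop:lower} and Lemma \ref{lem:parity}, an admissible homotopy of short curves with at most $l$ crossings joins it to a curve with $k$ crossings. Stopping after the first death and repeating proves (2).

For (1), let $\delta\in\mathcal C$ be arbitrary. Among its redrawings in $\mathcal C$, let $\sigma$ have the fewest crossings. A redrawing of $\sigma$ is also a redrawing of $\delta$, so $\sigma$ is admissible. Suppose that $n=\#\sigma>k$. Reversing the homotopy from (2), we get an admissible homotopy with no deaths from a curve $\gamma_0$ with $k$ crossings to $\sigma$. Since $\#\sigma>n-2$, Proposition \ref{prop:swap} shows that a swap of $\gamma_0$ or of $\sigma$ lies in $\mathcal C$. The first possibility contradicts the definition of $k$, and the second contradicts the choice of $\sigma$. \qed

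\section{A quantitative version of the Hass--Scott theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After perturbing the given homotopy, we have $\gamma_0\approx_n\gamma_1$ for some $n\geq k$. Proposition \ref{prop:lower} gives $\gamma_0\approx_k\gamma_1$. The new homotopy ends at $\gamma_1$ with the correct orientation, because no non-trivial element of the fundamental group of an orientable surface is conjugate to its inverse.
\end{proof}

Every primitive class contains an admissible curve: project a simple closed curve from the annular cover and perturb it. So Lemma \ref{lem:parity}, with $L=\infty$, shows that primitive normal curves in minimal position are admissible. Part (3) of Theorem $1.1'$ now gives the following.

\begin{corollary}
\label{cor:minimal}
On an orientable Riemannian surface, suppose that two primitive normal curves in minimal position are homotopic through curves of length less than $L$. Then they are related by isotopies and third Reidemeister moves through curves of length less than $L$.
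\end{corollary}

Our next corollary is the analogue of \cite[Conjecture 2]{CL3} in which contracting a curve is replaced by shortening it.

\begin{corollary}
\label{cor:shorten}
Let $\gamma$ be an admissible curve with $k$ self-intersections on an orientable Riemannian surface. Suppose that $\gamma$ is homotopic, through curves of length less than $L$, to a curve of length less than $\ell$. Then there is such a homotopy in which every curve has at most $k$ self-intersections.
\end{corollary}

\begin{proof}
Perturb the final curve to be normal. By part (1) of Theorem $1.1'$, it has an admissible redrawing in $\mathcal C$ with at most $k$ crossings, which we may take to have length less than $\ell$. Now apply Theorem \ref{thm:main}.
\end{proof}

A primitive closed geodesic meets itself transversally, but it may have triple points. In the next statement we count self-intersections as unordered pairs of parameters with the same image.

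\begin{corollary}
\label{cor:geodesic}
Let $M$ be a closed orientable Riemannian surface, and let $\gamma_0$ and $\gamma_1$ be homotopic primitive closed geodesics in minimal position. Let $\ell$ be the infimum, over all homotopies between them, of the maximal length of a curve in the homotopy. Then their homotopy class contains a closed geodesic of length $\ell$ which is in minimal position.
\end{corollary}

\begin{proof}
Let $k$ be the minimal number of self-intersections in the class, and fix $L>\ell$. Perturb $\gamma_0$ and $\gamma_1$ to normal curves and apply Corollary \ref{cor:minimal}. We obtain a family $\gamma_t$ of self-transverse immersions of length less than $L$ which joins the two geodesics. Each has $k$ self-intersections and a simple lift to the annular cover.

Apply the curve shortening flow to this family. By Grayson's theorem \cite{G}, the flow of a non-contractible simple curve on a closed surface exists for all time. If $M$ is a torus, then $k=0$ and this applies directly. Otherwise, the non-contractible curves of length less than $L$ in the annular cover lie in a compact annulus. We embed a neighbourhood of this annulus isometrically in a torus, and apply the theorem there. By Angenent's theorem \cite{A}, the flow in $M$ does not increase the number of self-intersections.

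The geodesics $\gamma_0$ and $\gamma_1$ do not move, so some curve of the family still has length at least $\ell$ at time $1$. Length decreases along the flow at the rate $\int\kappa^2\,ds$, where $\kappa$ is the geodesic curvature. Hence at some earlier time this curve has length in $[\ell,L)$ and satisfies $\int\kappa^2\,ds<L-\ell$. As $L$ decreases to $\ell$, a subsequence of these curves converges in $C^1$ to a closed geodesic of length $\ell$ in the same class. Its self-intersections are transverse, so they persist in the approximating curves. There are therefore at most $k$ of them.
\end{proof}

\textbf{Remark.} Both hypotheses of Theorem \ref{thm:main} enter through Lemma \ref{lem:weights}. The weights have poles at crossings whose loop commutes with the whole curve. Such crossings are exactly what the hypotheses, together with Lemma \ref{lem:parity}, allow us to avoid. We do not know whether the theorem holds for proper powers or for curves with contractible loops. The latter include all contractible curves, so \cite[Conjecture 2]{CL3} remains open for $k\geq1$.

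\section{A three-dimensional counter-example}

In this section we prove Theorem \ref{thm:sphere}. As in \cite[Section 5]{CL1}, the curve $\alpha$ is the core of a M\"obius band. The example there lets $2\alpha$ become much shorter than $\alpha$ can. We need $2\alpha$ to contract completely, and for this it has to pass back through the band. We arrange that the curves of the contraction then form infinite chains, along which $\alpha$ cannot escape.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By scaling, we may assume that $L=4\pi$. Let $g_0$ be the round metric on the unit sphere $S^3\subset\mathbb C^2$, with coordinates $(z_1,z_2)$. Put $\alpha=\{z_2=0\}$ and $\beta=\{z_1=0\}$. The \emph{winding number} of a loop in $S^3\setminus\beta$ is that of $z_1$ around $0$.

\vspace{1mm}
\textbf{The contraction.} The curves
$$E_s(\theta)=(\cos s\;e^{2i\theta},\ \sin s\;e^{i\theta}),\qquad 0\leq s\leq\pi/2,$$
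form a homotopy from $2\alpha$ to $\beta$ through curves of length at most $4\pi$. Those with $s<\pi/2$ fill an open M\"obius band $B$. The open hemisphere $D=\{z_1\in\R,\ z_1>0\}$ has boundary $\beta$. It meets $B$ transversally along the arc
$$J=\{(\cos s,\sin s):|s|<\pi/2\}.$$
With the metric $g_0/z_1^2$, the hemisphere $D$ is a hyperbolic plane. The arc $J$ is a geodesic in it, with arclength parameter $u$ given by $\tanh u=\sin s$. Let $F_r\subset D$ be the hyperbolic circle of radius $r$ about the point $u=1$ of $J$. These are round circles on $S^3$, and they converge to $\beta$ as $r\to\infty$. So the curves $E_s$, followed by the curves $F_r$, contract $2\alpha$ through curves of $g_0$-length at most $4\pi$.

The curve $E_s$ meets $J$ at the points $\pm u(s)$, and $F_r$ meets $J$ at the points $1\pm r$. Define a function $h$ on $Y=B\cup D$ by
$$h=\sin^2\big(\pi u(s)/2\big)\ \text{ on }E_s,\qquad h=\cos^2(\pi r/2)\ \text{ on }F_r.$$
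These formulas are smooth on $B$ and on $D$, and they agree on $J$. Since $B$ and $D$ are transverse closed submanifolds of $S^3\setminus\beta$, we can extend $h$ to a smooth function on $S^3\setminus\beta$.

\vspace{1mm}
\textbf{Level sets.} Let $0<a<1$. The level set $Y\cap\{h=a\}$ meets $J$ in one free orbit of the group generated by the reflections $u\mapsto-u$ and $u\mapsto2-u$. It is therefore an infinite chain of circles, alternately of the form $E_s$ and $F_r$. Consecutive circles share one point, and all others are disjoint. Each $E_s$ has winding number $2$ and each $F_r$ has winding number $0$. So every loop in this level set has even winding number.

The level set $Y\cap\{h=0\}$ is a half-infinite chain $C_0,C_1,C_2,\dots$ with $C_0=\alpha$. The points $P_j=C_j\cap C_{j+1}$ have $u=0,2,-2,4,-4,\dots$. Consecutive points $P_j$ are at $g_0$-distance at least $\arcsin(\tanh2)>1$. The circles other than $C_0$ have even winding number. Fix an integer $N>K$, and put $\Gamma=C_0\cup\dots\cup C_N$. A loop in this chain with odd winding number must meet $\alpha$, and it cannot leave $\Gamma$ without passing through $P_0,\dots,P_N$. We have shown:

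\vspace{1mm}
\noindent$(*)$ \emph{If a loop in $Y$ has $g_0$-length at most $K$ and odd winding number, and $h$ is equal to a constant less than $1$ on it, then the loop lies in $\Gamma$.}

\vspace{1mm}
\textbf{The metric.} Let $\psi\geq0$ be a smooth function on $S^3$ whose zero set is $Y\cup\beta$. Let $\chi\geq0$ be a smooth function which vanishes near $\beta$ and equals $1$ on an open neighbourhood $V$ of $\Gamma$. We choose $V$ so that $h<1$ on it. For $T>0$, define
$$g_T=g_0+T\,(\psi\,g_0+\chi\,dh\otimes dh).$$
The curves $E_s$ and $F_r$ have the same length for $g_T$ as for $g_0$. We claim that, for some $T$, the curve $\alpha$ cannot be contracted through curves of $g_T$-length at most $K$.

Suppose that such a contraction exists for every $T$. Reparametrize each of its curves $\gamma$ proportionally to $(|\gamma'|_{g_0}+1)\,d\theta$. The curves then form a compact connected subset $\mathcal Z_T$ of the space of $(K+1)$-Lipschitz loops $\R/\Z\to(S^3,g_0)$. This space is compact in the uniform metric. Along some sequence $T\to\infty$, the sets $\mathcal Z_T$ therefore converge in the Hausdorff metric to a compact connected set $\mathcal Z$. It contains $\alpha$ and a constant loop.

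Each $\gamma\in\mathcal Z$ is a uniform limit of loops $\gamma_T$ of $g_T$-length at most $K$. This has three consequences.
\begin{itemize}
\item The $g_0$-length of $\gamma$ is at most $K$.
\item If $\gamma$ is not constant, then it lies in $Y\cup\beta$. Otherwise the loops $\gamma_T$ would travel a definite $g_0$-distance in a region where $\psi$ has a positive lower bound, and their $g_T$-lengths would tend to infinity.
\item If $\gamma$ lies in $V$, then $h$ is constant on it. Indeed, for large $T$ the oscillation of $h$ on $\gamma_T$ is at most $K/\sqrt T$.
\end{itemize}

Let $\mathcal A$ be the set of loops in $\mathcal Z$ which lie in $\Gamma$ and have odd winding number. It contains $\alpha$, and it is closed. It is also open in $\mathcal Z$. To see this, note that a loop of $\mathcal Z$ close to a loop of $\mathcal A$ lies in $V$ and has odd winding number. By the three properties above it satisfies the hypotheses of $(*)$, so it lies in $\Gamma$. Since $\mathcal Z$ is connected, $\mathcal A=\mathcal Z$. But a constant loop does not have odd winding number. This contradiction proves the claim and the theorem.
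\end{proof}

\textbf{Remark.} The set $Y\cup\beta$ is contained in a ball, so the same proof gives such a metric on every closed $3$-manifold.

\end{document}
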